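\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\res}{res}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title[Symmetry and lattice geometry of the RCG equation]{Symmetry and lattice geometry of the Ramani--Carstea--Grammaticos equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the elliptic difference equation of Ramani, Carstea and Grammaticos. Atkinson, Howes, Joshi and Nakazono realised it as a reduction of Q4 and assigned to it the symmetry group $W(F_4^{(1)})$. We prove that the symmetry group of the equation itself is $W(C_2^{(1)})$. We also show that its initial value space carries a solution of Q4 on all corners of the cubic lattice, and we compute the divisor class of every variable. This gives the exact degrees of the reduction at every site of $\Z^2$, where quadratic growth had been observed experimentally. A second equation found by the same authors turns out to be a translation on the same surfaces. Finally, for arbitrary non-degenerate sequences of lattice parameters, the reduced equation has zero entropy exactly when their linear parameter constraint fails on a set of density zero.
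\end{abstract}

\maketitle

\section{Introduction}
Our subject is the second-order equation
\begin{multline}\label{rcg}
(\sn p_N-\sn q_N)\,u_N(u_{N+1}+u_{N-1})\\
=\sn(p_N-q_N)\big[u_N^2+u_{N+1}u_{N-1}-k\sn p_N\sn q_N\,(1+u_N^2u_{N+1}u_{N-1})\big],
\end{multline}
in which $N\in\Z$, the modulus satisfies $k^2\ne0,1$, and
\[
p_N=\gamma_N+z_N,\qquad q_N=\gamma_N-z_N,\qquad z_N=z_0+N(\gamma_e+\gamma_o).
\]
Here $\gamma_N$ equals $\gamma_e$ for even $N$ and $\gamma_o$ for odd $N$. Up to a factor $\sqrt k$ in $u_N$, this is the equation that Ramani, Carstea and Grammaticos \cite{RCG} obtained by deautonomising a periodic reduction of Adler's equation Q4 \cite{Adler,ABS03}. We call it the RCG equation.

Atkinson, Howes, Joshi and Nakazono \cite{AHJN} showed that its initial value space $X$ is an elliptic surface of type $A_0^{(1)}$ in Sakai's classification \cite{Sakai}, and they gave its symmetry group as $W(F_4^{(1)})$. Joshi and Nakazono \cite{JN} then embedded the equation in an eight-parameter equation; see also \cite{CDT}. Shi \cite{Shi} explained the group $W(F_4^{(1)})$ as part of a normaliser in $W(E_8^{(1)})$.

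That group is the stabiliser of a five-parameter family, which is reached from $X$ by a two-to-one change of variables. The RCG equation has three parameters. We determine the stabiliser of the RCG family itself and prove that it gives $W(C_2^{(1)})$ (Theorem \ref{thm:sym}). One step of Equation \eqref{rcg} is a Coxeter element of this group. The corresponding question for a d-P$_{\rm II}$ equation is treated in \cite{DSSW}.

The paper \cite{AHJN} also obtains Equation \eqref{rcg} from Q4 on $\Z^2$, by a constraint along a diagonal path and a linear choice of the lattice parameters. We answer three questions which it leaves open.

First, the degrees of that reduction were observed experimentally to grow quadratically in every lattice direction. We prove this and give the exact degrees at every site (Theorem \ref{thm:lattice}). Results for free initial data, such as \cite{Viallet,Mase}, do not give this, because here the data on the path already have quadratic degrees. The usual method of isomorphisms between surfaces \cite{Takenawa} covers only the path, because the other variables have points of indeterminacy on $X$. We show that all these points avoid the anti-canonical curve. The divisor classes can then be read off from the period map of \cite{Sakai}.

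Second, an explanation of the linear parameters in terms of the lattice geometry of Q4 was requested. We find that the reduction is a slice of a mirror-symmetric system on $\Z^3$, whose consistency comes from linear parameters. We also prove a converse. For arbitrary non-degenerate parameter sequences, the entropy vanishes if and only if linearity fails on a set of density zero (Theorem \ref{thm:entropy}). The idea of placing a discrete Painlev\'e equation in a higher-dimensional ABS lattice is used in \cite{JNS}, and reflecting boundaries for quad-equations are studied in \cite{CKZ}.

Third, a second reduction in \cite{AHJN} produced a new elliptic difference equation, whose geometry was left for further study. We show that it lives on the same surface $X$, where it is the shortest translation of $W(C_2^{(1)})$ (Theorem \ref{thm:second}).

Section \ref{sec:geometry} constructs the system on $\Z^3$ and computes its divisor classes. Section \ref{sec:symmetry} determines the symmetry group. Section \ref{sec:Q4} treats the three questions above, and one proof is deferred to Appendix \ref{app}.

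\subsection{Local reductions of Q4}
We recall the setting of \cite[\S4]{AHJN}. Let
\begin{multline*}
Q_{\alpha,\beta}(w,x,y,z)=\sn\alpha\,(wx+yz)-\sn\beta\,(wy+xz)\\
-\sn(\alpha-\beta)\big[xy+wz-k\sn\alpha\sn\beta\,(1+wxyz)\big].
\end{multline*}
The lattice equation is
\begin{equation}\label{lattice}
Q_{\alpha_n,\beta_m}(v_{n,m},v_{n+1,m},v_{n,m+1},v_{n+1,m+1})=0.
\end{equation}
The first reduction consists of the constraint
\begin{equation}\label{ridge}
v_{n,n+1}=v_{n+1,n},\qquad v_{n,n}=v_{n-1,n+1}\qquad(n\in\Z)
\end{equation}
and the parameters
\begin{equation}\label{linear}
\alpha_n=\alpha_0+n\phi,\qquad \beta_m=\beta_0-m\phi .
\end{equation}
Its initial data are $f=v_{0,0}$ and $g=v_{0,1}$. The sequence $u_{2n}=v_{n,n}$, $u_{2n+1}=v_{n,n+1}$ satisfies Equation \eqref{rcg} with $2z_0=\alpha_0-\beta_0-\phi$, $2\gamma_e=\phi-\alpha_0-\beta_0$ and $2\gamma_o=\alpha_0+\beta_0$.

Let $\Lambda=4K\Z+2\mathrm iK'\Z$ and $E=\C/\Lambda$, and write $\equiv$ for congruence modulo $\Lambda$. The function
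\[
c(\xi)=\sqrt k\,\sn(\xi+K)
\]
satisfies $c(\xi)=c(\xi')$ if and only if $\xi'\equiv\pm\xi$. Translations by points of order two act on its values through the Klein group $V=\{x\mapsto\pm x^{\pm1}\}$.

We put $a=-\beta_0$ and $b=\alpha_0$. Except in Section \ref{sec:necessity} and Appendix \ref{app}, we assume that the parameters are generic in the following sense:
\begin{equation}\label{generic}
n_1a+n_2b+n_3\phi\not\equiv0\quad\text{for all }(n_1,n_2,n_3)\in\Z^3\setminus\{0\}.
\end{equation}

\section{Geometry of Equation \eqref{rcg}}\label{sec:geometry}
In this section we extend the RCG equation to a system on $\Z^3$ and describe all its variables as functions on one surface.

\subsection{Tetrahedral form of Q4}
Let the pairwise differences of $A,B,C$ lie outside $\frac12\Lambda$. Then $\sigma_1=\sn(B-C)$, $\sigma_2=\sn(C-A)$ and $\sigma_3=\sn(A-B)$ are finite and non-zero. Define
\begin{multline*}
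\cQ(w;x,y,z;A,B,C)=Q_{B-C,A-C}(w,x,y,z)\\
=\sigma_1(wx+yz)+\sigma_2(wy+zx)+\sigma_3(wz+xy)+k\sigma_1\sigma_2\sigma_3(1+wxyz).
\end{multline*}
This polynomial is unchanged by double transpositions of $(w,x,y,z)$ and by a common shift of $A,B,C$. It changes sign if $A,B,C$ are all negated, or if two of the pairs $(x,A)$, $(y,B)$, $(z,C)$ are exchanged. We read all polynomials homogeneously on products of $\PP$. The equation $\cQ=0$ is then invariant under the diagonal action of $V$.

For $A\notin\frac12\Lambda$, the map $\xi\mapsto(c(\xi),c(\xi+A))$ is an injective immersion of $E$. Its image $\Gamma_A$ is a smooth curve of bidegree $(2,2)$. The next lemma describes the known singular solutions of Q4 \cite{ABS09,Atkinson}; we include a proof to fix the signs.

\begin{lemma}\label{lem:sing}
If $(x,y)\notin\Gamma_{B-A}$, then $\cQ$ is a non-degenerate bilinear form in $(w,z)$. If $(x,y)=(c(\xi+A),c(\xi+B))$, then $\cQ$ is a non-zero multiple of
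\[
\big(z-c(\xi+C)\big)\big(w-c(\xi+A+B-C)\big).
\]
\end{lemma}
\begin{proof}
Put $(x,y,z)=(c(\xi+A),c(\xi+B),c(\xi+C))$. The coefficient of $w$ is $\sigma_1x+\sigma_2y+\sigma_3z+k\sigma_1\sigma_2\sigma_3xyz$, an elliptic function of $\xi$ with at most simple poles. At a pole of $x$ we have $yz=-1/(k\sigma_2\sigma_3)$, so the residue vanishes. The same holds at the poles of $y$ and $z$. The function changes sign under $\xi\mapsto\xi+2K$, so it is zero. The shift $\xi\mapsto\xi+\mathrm iK'$ inverts $x,y,z$ and shows that the term free of $w$ is zero too. This gives the first factor. The second follows from the symmetry $(w,x,y,z)\mapsto(z,y,x,w)$, with $\xi$ replaced by $-\xi-A-B$.

The determinant of the bilinear form has bidegree $(2,2)$ in $(x,y)$. It vanishes on $\Gamma_{B-A}$, and its coefficient of $x^2$ is $\pm\sigma_1\sigma_2\ne0$. So it is the reduced equation of $\Gamma_{B-A}$. As this curve is smooth, the form has rank exactly one at each of its points.
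\end{proof}

We also use the three-leg form of Q4 \cite{ABS03,AS}, in the Jacobi version recalled in \cite[\S4.3]{AHJN}. For $w=c(\xi)$ let
\[
\psi_A(w,x)=\frac{x-c(\xi+A)}{x-c(\xi-A)}\cdot\frac{\Theta(\xi+K+A)}{\Theta(\xi+K-A)}=\frac1{\psi_{-A}(w,x)},
\]
where $\Theta$ is Jacobi's theta function. For general $\xi$, and provided the three factors are finite and non-zero,
\begin{equation}\label{threeleg}
\cQ=0\iff\psi_{B-C}(w,x)\,\psi_{C-A}(w,y)\,\psi_{A-B}(w,z)=1 .
\end{equation}

A rational variety has no non-constant rational map to $E$. Hence, if $w$ and $x$ are rational functions of some independent variables and $w$ is non-constant, then $(w,x)$ does not lie identically on any $\Gamma_A$. This has two consequences. The proviso in \eqref{threeleg} holds at a general point. Also, by Lemma \ref{lem:sing}, three rational arguments of $\cQ=0$, not all constant, determine the fourth uniquely.

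\begin{lemma}\label{lem:four}
Suppose that $A\pm B$, $B\pm C$, $C\pm A\notin\frac12\Lambda$. Let $w,x_\pm,y_\pm,z_\pm\in\C(f,g)$ be non-constant. Then any three of the four equations
\[
\cQ(w;x_{\eps_1},y_{\eps_2},z_{\eps_3};\eps_1A,\eps_2B,\eps_3C)=0,\qquad \eps_r=\pm1,\quad\eps_1\eps_2\eps_3=1,
\]
imply the fourth.
\end{lemma}
\begin{proof}
In \eqref{threeleg} the variable $x_{\eps_1}$ carries the parameter $\eps_2(B-\eps_1C)$. It occurs in two of the equations, with opposite values of $\eps_2$. The same applies to $y_\pm$ and $z_\pm$. So the product of the four three-leg expressions is $1$.
\end{proof}

\subsection{A system on the cubic lattice}
Let $\bn_1,\bn_2,\bn_3$ be the unit vectors of $\Z^3$. For $P=(i,j,l)$ put
\begin{equation}\label{theta}
\theta_P=ia+jb+\left[\binom i2+\binom j2+\binom l2\right]\phi .
\end{equation}
A \emph{corner} at $P$ is a choice of three neighbours $P_r=P\pm\bn_r$, $r=1,2,3$. On all eight corners at every vertex we impose
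\begin{equation}\label{corner}
\cQ(w_P;w_{P_1},w_{P_2},w_{P_3};\theta_{P_1},\theta_{P_2},\theta_{P_3})=0 .
\end{equation}
Two rules make this overdetermined system consistent.

\begin{lemma}\label{lem:rules}
Let the variables involved be non-constant elements of $\C(f,g)$. In each of the following sets of four corner equations, any three imply the fourth.
\begin{enumerate}
\item[(i)] The corners of a unit cube at one vertex and at its three neighbours.
\item[(ii)] The four corners at $P$ that contain a given neighbour of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases we apply Lemma \ref{lem:four}. Its hypothesis on the parameters follows from \eqref{generic}.

(i) Let the cube have a vertex $P$, neighbours $P_r$, and further vertices $P_{rs}=P_r+P_s-P$. Write $w,w_r,w_{rs}$ for the variables, and $A,B,C$ for the differences $\theta_{P_r}-\theta_P$. The corner equation at $P_1$ is
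\[
0=\cQ(w_1;w,w_{12},w_{13};-A,B,C)=-\cQ(w;w_1,w_{13},w_{12};A,-B,-C),
\]
and those at $P_2,P_3$ are similar. Take $(x_+,y_+,z_+)=(w_1,w_2,w_3)$ and $(x_-,y_-,z_-)=(w_{23},w_{13},w_{12})$.

(ii) We have $\theta_{P\pm\bn_r}=\theta_P+\phi/2\pm t_r$ for some numbers $t_r$. Take the neighbour $P+\bn_1$; the other five are treated in the same way. By the symmetries of $\cQ$, the corner containing $P+\eps\bn_2$ and $P+\eps'\bn_3$ gives
\[
\cQ(w_{P+\bn_1};w_P,w_{P+\eps'\bn_3},w_{P+\eps\bn_2};\eps\eps't_1,\eps't_2,\eps t_3)=0 .
\]
Take $x_\pm=w_P$, $y_\pm=w_{P\pm\bn_3}$ and $z_\pm=w_{P\pm\bn_2}$.
\end{proof}

The function $\theta$ is invariant under $l\mapsto1-l$. We look for solutions with the same mirror symmetry:
\begin{equation}\label{mirror}
w_{i,j,l}=w_{i,j,1-l},\qquad w_{0,0,0}=f,\qquad w_{1,0,0}=g .
\end{equation}

\subsection{Initial value space}
Identify the layer $l=0$ with $\Z^2$, and let
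\[
R(w;x,y;A,B)=\cQ(w;x,y,w;A,B,0)=Q_{B,A}(x,w,w,y).
\]
Under \eqref{mirror}, the corner equations between the layers $0$ and $1$ become
\begin{equation}\label{plane}
R(w_P;w_{P_1},w_{P_2};\theta_{P_1}-\theta_P,\theta_{P_2}-\theta_P)=0,\qquad P\in\Z^2 .
\end{equation}
On the staircase $u_{2n}=w_{n,n,0}$, $u_{2n+1}=w_{n+1,n,0}$, this is Equation \eqref{rcg}.

We write $H_x$ for the class of a general level curve of a function $x$.

\begin{lemma}\label{lem:blow}
Let $A,B,A-B\notin\frac12\Lambda$, and let $Y\subset(\PP)^3$ be the surface $R(w;x,y;A,B)=0$. It contains the curve $(w,x,y)=(c(\xi),c(\xi+A),c(\xi+B))$. The projection of $Y$ to $(w,x)$ is the blow-up of the four points of $\Gamma_A$ with $2\xi\equiv B-A$. If $\mathcal E$ is the sum of its exceptional curves, then
\begin{equation}\label{step}
H_y=2H_w+H_x-\mathcal E .
\end{equation}
The same holds with $(x,A)$ and $(y,B)$ exchanged.
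\end{lemma}
\begin{proof}
The curve lies on $Y$ by Lemma \ref{lem:sing}. Next apply that lemma to $R=\cQ(y;w,w,x;A,B,0)$. It shows that $R$ vanishes for all $y$ exactly when $w=c(\zeta+A)=c(\zeta+B)$ and $x=c(\zeta)$ for some $\zeta$. This requires $2\zeta\equiv-A-B$, and $\xi=\zeta+B$ gives the four points stated. They are the common zeros of the two coefficients of $R$ as a linear form in $y$. These coefficients have bidegree $(2,1)$, so their intersection number is $4$ and the intersections are transversal. Hence $Y$ is the blow-up, and \eqref{step} follows.
\end{proof}

Let $X$ be the blow-up of $\PP\times\PP$, with coordinates $(f,g)$, at the eight points
\begin{equation}\label{base}
(f,g)=(c(\xi),c(\xi+a)),\qquad 2\xi\equiv b-a\quad\text{or}\quad2\xi\equiv\phi-a-b .
\end{equation}
These are the base points of one forward and one backward step of Equation \eqref{rcg}. So $X$ is the initial value space found in \cite{AHJN}. The points form two $V$-orbits on $\Gamma_a$, as in \cite{JN}. The strict transform $\delta$ of $\Gamma_a$ is an anti-canonical curve, which we identify with $E$ through $\xi$.

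\begin{prop}\label{prop:plane}
System \eqref{plane} has a unique solution in $\C(f,g)$ with the initial values \eqref{mirror}. For every edge $PP'$ of $\Z^2$, the map $(w_P,w_{P'})\colon X\to\PP\times\PP$ is the blow-up of two $V$-orbits on $\Gamma_{\theta_{P'}-\theta_P}$. Moreover $w_P|_\delta=c(\xi+\theta_P)$.
\end{prop}
\begin{proof}
Attach a copy of $\PP\times\PP$ to each edge of $\Z^2$. Each equation \eqref{plane} is a birational map between the copies at two perpendicular edges. The edges and these maps form a planar graph, whose faces correspond to the squares and the vertices of $\Z^2$. For existence it is enough to show that the composite around each face is the identity.

Around a vertex, this is Lemma \ref{lem:rules}(ii) for the neighbour across the mirror. For a square, use the cube between the layers $0$ and $1$, whose top and bottom equations coincide. By Lemma \ref{lem:rules}(i), the equations at two adjacent vertices of the square imply the other two. This proves existence, and uniqueness is clear.

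On the copy at an edge $e=PP_1$ take the curve $(c(\xi+\theta_P),c(\xi+\theta_{P_1}))$. Let $S$ be a square containing $e$, and let $P_2$ be the other neighbour of $P$ in $S$. By Lemma \ref{lem:blow}, the map to the edge $e'=PP_2$ blows up the orbit
\[
B(e,S):\quad 2\xi\equiv(\theta_{P_2}-\theta_P)-\theta_P-\theta_{P_1}.
\]
Opposite sides of $S$ carry equal differences of $\theta$, so this orbit does not depend on which end of $e$ is called $P$. The other square at $e$ has $2P-P_2$ in place of $P_2$. Its orbit is
\begin{equation}\label{other}
2\xi\equiv\phi-\theta_{P_1}-\theta_{P_2},
\end{equation}
which is disjoint from $B(e,S)$ by \eqref{generic}. Let $X_e$ be the blow-up of both orbits.

Condition \eqref{other} is symmetric in $P_1$ and $P_2$. So $X_e$ and $X_{e'}$ are both the blow-up of the surface $Y$ at the same four points. Thus each map lifts to an isomorphism $X_e\to X_{e'}$ that preserves $\xi$. For the initial edge, $X_e=X$.
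\end{proof}

\subsection{Divisor classes}
Let $e_1,\dots,e_4$ and $e_5,\dots,e_8$ be the exceptional curves over the two orbits \eqref{base}, in that order. Put $E_1=e_1+\dots+e_4$ and $E_2=e_5+\dots+e_8$, so that $\delta=2H_f+2H_g-E_1-E_2$. The group $V$ acts on $X$, and the invariant classes form the lattice
\[
L=\Z H_f\oplus\Z H_g\oplus\Z E_1\oplus\Z E_2 .
\]
Restricting a divisor to $\delta$ and taking its degree and sum defines $\res\colon\Pic(X)\to\Z\times E$. The four generators go to $(2,0)$, $(2,-2a)$, $(4,2b-2a)$ and $(4,2\phi-2a-2b)$. Hence
\begin{multline}\label{res}
\res(pH_f+qH_g-rE_1-sE_2)\\
=\big(2(p+q)-4(r+s),\ -2(q-r-s)a-2(r-s)b-2s\phi\big).
\end{multline}
By \eqref{generic}, the map $\res$ is injective on $L$. Define
\begin{multline}\label{Hij}
H_{i,j}=\big((i-1)^2+j^2\big)H_f+(i^2+j^2)H_g\\
-\left[\binom i2+\binom{j+1}2\right]E_1-\left[\binom i2+\binom j2\right]E_2 .
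\end{multline}

\begin{thm}\label{thm:classes}
System \eqref{corner}, \eqref{mirror} has a unique solution in $\C(f,g)$. For every $P=(i,j,l)$, the map $w_P\colon X\dashrightarrow\PP$ is regular at all points of $\delta$, and $w_P|_\delta=c(\xi+\theta_P)$. Its general level curve has class
\[
H_{i,j}+\binom l2\delta .
\]
In particular, $\deg_fw_P=(i-1)^2+j^2+l(l-1)$ and $\deg_gw_P=i^2+j^2+l(l-1)$.
\end{thm}
\begin{proof}
We construct the layers by induction. Suppose that all corner equations between the layers $l-1$ and $l$ hold, and that the statements about $\delta$ hold in both layers. For $l=1$ this is Proposition \ref{prop:plane}.

Let $P$ lie in layer $l$, and let $P_3=P+\bn_3$. Choose horizontal neighbours $P_1,P_2$, and regard \eqref{corner} as a linear form in the unknown $z=w_{P_3}$. Near each point $\xi$ of $\delta$ its coefficients are regular. By Lemma \ref{lem:sing}, its value at that point is a non-zero multiple of
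\[
\big(z-c(\xi+\theta_{P_3})\big)\big(c(\xi+\theta_P)-c(\xi+\theta_{P_1}+\theta_{P_2}-\theta_{P_3})\big).
\]
Now $\theta_{P_1}+\theta_{P_2}-\theta_{P_3}-\theta_P$ lies in $\pm a\pm b+\Z\phi$, so it is not a period. The second factor therefore vanishes only if
\begin{equation}\label{bad}
2\xi\equiv\theta_{P_3}-\theta_P-\theta_{P_1}-\theta_{P_2}.
\end{equation}
So the equation defines a rational function $w_{P_3}$. At all points of $\delta$ other than \eqref{bad}, it is regular and equals $c(\xi+\theta_{P_3})$. In particular it is non-constant.

The four downward corner equations at $P$ hold. By Lemma \ref{lem:rules}(ii), all four upward ones hold with this same $w_{P_3}$. Replacing $P_1$ by the opposite neighbour changes the right side of \eqref{bad} by an element of $\pm2a+\Z\phi$, which is not a period. So the two corners have no exceptional point in common, and $w_{P_3}$ is regular on all of $\delta$.

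This defines layer $l+1$. In each cube between the layers $l$ and $l+1$ the bottom corner equations hold, and Lemma \ref{lem:rules}(i) gives the top ones. The induction is complete. Negative layers are given by the mirror symmetry. Every step was forced, so the solution is unique.

By uniqueness, each $w_P$ commutes with the action of $V$. The class $D$ of its level curves therefore lies in $L$. Since $w_P$ is regular along $\delta$, the restriction of $D$ to $\delta$ is a fibre of $c(\xi+\theta_P)$. Thus $\res D=(2,-2\theta_P)$. By \eqref{res}, the class $H_{i,j}+\binom l2\delta$ has the same restriction, so it equals $D$. The degrees are the coefficients of $H_f$ and $H_g$.
\end{proof}

\begin{remark}
This class has self-intersection $2l(l-1)$. So $w_P$ is a morphism on $X$ only in the layers $0$ and $1$.
\end{remark}

\section{Symmetry group for Equation \eqref{rcg}}\label{sec:symmetry}
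As in \cite[\S3.4]{AHJN}, we take the elements of $W(E_8^{(1)})$ that preserve the special position of the base points, and we divide by those that only relabel the points. We do this on $X$ itself.

\subsection{Cremona isometries}
Recall that $W(E_8^{(1)})$ is the group of all isometries of $\Pic(X)$ that fix $\delta$. Any two distinct $V$-orbits on a curve $\Gamma_{a'}$ have the form \eqref{base} for suitable parameters. We therefore define an \emph{RCG marking} of $X$ to be a presentation of $X$ as the blow-up of $\PP\times\PP$ at two $V$-orbits on some $\Gamma_{a'}$. The exceptional curves are to be numbered so that $e_1',\dots,e_4'$ lie over one orbit.

Let $\Omega\subset W(E_8^{(1)})$ consist of the elements that take $(H_f,H_g,e_1,\dots,e_8)$ to the basis of an RCG marking. Let $\Omega_0\cong S_4\times S_4$ consist of the permutations of the $e_i$ within each orbit.

\begin{lemma}\label{lem:conics}
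The classes $D\in L$ with $D^2=0$ and $D\cdot\delta=2$ are exactly the $H_{i,j}$. They span $L$, and
\[
H_{i,j}\cdot H_{i',j'}=(i-i')^2+(j-j')^2 .
\]
\end{lemma}
\begin{proof}
For $D=pH_f+qH_g-rE_1-sE_2$ the conditions read $pq=2(r^2+s^2)$ and $p+q=1+2(r+s)$. Given the second, define integers $i,j$ by $q-p=2i-1$ and $r-s=j$. The first condition becomes $r+s=i^2-i+j^2$, which gives \eqref{Hij}. The classes $H_{0,0}$, $H_{1,0}$ and $H_{0,\pm1}$ span $L$.

Put $\lambda_1=H_g-H_f-\frac12\delta$ and $\lambda_2=\frac12(E_2-E_1)$. These have square $-2$, and they are orthogonal to each other, to $H_f$ and to $\delta$. The intersection formula follows from
\[
H_{i,j}=H_f+i\lambda_1+j\lambda_2+\tfrac12(i^2+j^2)\delta .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:sym}
The set $\Omega$ is the stabiliser of $L$ in $W(E_8^{(1)})$, and the symmetry group of Equation \eqref{rcg} is
\[
\Omega/\Omega_0\cong W(C_2^{(1)}).
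\]
\end{thm}
\begin{proof}
The lattice $L^\perp$ has rank six and is spanned by the differences $e_i-e_j$ within each orbit. These restrict to torsion classes on $\delta$, whereas no non-zero element of $L$ does. Hence $L^\perp$ is exactly the set of classes with torsion restriction.

Since $\res\delta=(0,-2\phi)\ne0$, the curve $\delta$ is the only anti-canonical curve on $X$. It is therefore the strict transform of $\Gamma_{a'}$ in every RCG marking. So the differences $e_i'-e_j'$ within each orbit also have torsion restriction. It follows that every element of $\Omega$ preserves $L^\perp$, and hence $L$.

By Lemma \ref{lem:conics}, the stabiliser of $L$ permutes the $H_{i,j}$ by Euclidean symmetries of $\Z^2$. The group of these symmetries is $W(C_2^{(1)})$. It acts simply transitively on the flags $P\in e\subset S$ formed by a vertex, an edge and a square. An element in the kernel of this action fixes $H_f,H_g,E_1,E_2$. It must permute the $e_i$, since these are the only classes of square $-1$ that are orthogonal to $H_f,H_g$ and have degree one on $\delta$. Thus the kernel is $\Omega_0$.

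Now take any flag, with $e=PP_1$ and with $P_2$ the other neighbour of $P$ in $S$. Proposition \ref{prop:plane} gives an RCG marking $(w_P,w_{P_1})$ with first orbit $B(e,S)$. Let $\rho\in\Omega$ be the corresponding isometry. By \eqref{step} and Theorem \ref{thm:classes}, it sends $H_{0,0},H_{1,0},H_{0,1}$ to the classes indexed by $P,P_1,P_2$. So every element of $W(C_2^{(1)})$ is induced by such a $\rho$. The stabiliser of $L$ is then the union of the cosets $\rho\,\Omega_0$, and each of them lies in $\Omega$.
\end{proof}

\begin{remark}
The coordinates used in \cite[\S3]{AHJN} are M\"obius functions of $fg$ and $f/g$, so they identify $(f,g)$ with $(-f,-g)$. The group $W(F_4^{(1)})$ is computed there for the five-parameter family in which the new base points coincide in pairs. Theorem \ref{thm:sym} does not contradict that computation. It does show that $W(F_4^{(1)})$ is not the symmetry group of the RCG family: that group contains $\Z^4$, while $\Omega$ contains $\Z^2$ with finite index.
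\end{remark}

\subsection{Birational representation of $W(C_2^{(1)})$}
A symmetry $\rho$ of $\Z^2$ acts by $w_P\mapsto w_{\rho P}$ and $\theta_P-\theta_{P'}\mapsto\theta_{\rho P}-\theta_{\rho P'}$. It fixes $\phi$ and preserves System \eqref{plane}. The reflections $s_0,s_1,s_2$ that send $(i,j)$ to $(i,-j)$, $(j,i)$ and $(1-i,j)$ therefore act as
\begin{align*}
s_0&:(a,b;f,g)\mapsto(a,\phi-b;f,g),\\
s_1&:(a,b;f,g)\mapsto(b,a;f,y),\qquad\text{where }R(f;g,y;a,b)=0,\\
s_2&:(a,b;f,g)\mapsto(-a,b;g,f).
\end{align*}
They satisfy $s_r^2=(s_0s_1)^4=(s_1s_2)^4=(s_0s_2)^2=1$. The Coxeter element $s_2s_1s_0$ sends $(i,j)$ to $(j+1,i)$. It is thus the step $u_N\mapsto u_{N+1}$ of Equation \eqref{rcg}.

\section{Relation with Q4}\label{sec:Q4}
\subsection{Degrees on the whole lattice}
The first reduction is the part of the cubic lattice that lies over the staircase.

\begin{thm}\label{thm:lattice}
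The solution of \eqref{lattice}--\eqref{linear} with $v_{0,0}=f$ and $v_{0,1}=g$ is
\[
v_{n,m}=w_{i,j,l},\qquad i=\Big\lceil\frac{n+m}2\Big\rceil,\quad j=\Big\lfloor\frac{n+m}2\Big\rfloor,\quad l=\Big\lceil\frac{m-n}2\Big\rceil .
\]
Consequently, for all $(n,m)\in\Z^2$,
\[
\deg_fv_{n,m}=\Big\lceil\frac{(n+m-1)^2}2\Big\rceil+l(l-1),\qquad
\deg_gv_{n,m}=\Big\lceil\frac{(n+m)^2}2\Big\rceil+l(l-1).
\]
\end{thm}
\begin{proof}
Define $v_{n,m}$ by the formula. The initial values and the constraint \eqref{ridge} follow from \eqref{mirror}. We show that each quad-equation is a corner equation, writing $(A,B,C)$ for the differences $\theta_{P_r}-\theta_P$.

Suppose that $n=j-l$ and $m=j+l$, and take $P=(j+1,j,l)$. The values at $P$, $P-\bn_1$, $P+\bn_2$, $P+\bn_3$ are $v_{n+1,m}$, $v_{n,m}$, $v_{n+1,m+1}$, $v_{n,m+1}$. Here
\[
(A,B,C)=(\beta_0-j\phi,\ \alpha_0+j\phi,\ l\phi),
\]
so $B-C=\alpha_n$ and $A-C=\beta_m$.

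Suppose that $n=j-l+1$ and $m=j+l$, and take $P=(j+1,j+1,l)$. The values at $P$, $P+\bn_1$, $P-\bn_2$, $P-\bn_3$ are $v_{n,m+1}$, $v_{n+1,m+1}$, $v_{n,m}$, $v_{n+1,m}$. Here
\[
(A,B,C)=(-\beta_0+(j+1)\phi,\ -\alpha_0-j\phi,\ (1-l)\phi),
\]
so $B-C=-\alpha_n$ and $A-C=-\beta_m$.

In both cases \eqref{corner} becomes \eqref{lattice} after a double transposition. All the variables are non-constant, so each quad is uniquely solvable and this is the solution determined by $(f,g)$. The degrees come from Theorem \ref{thm:classes}.
\end{proof}

\begin{remark}
This gives the explanation of \eqref{linear} asked for in \cite[\S4.1]{AHJN}. Lemma \ref{lem:rules}(i) uses that $\theta$ is a sum of functions of one coordinate each. Lemma \ref{lem:rules}(ii) uses that its second differences in the three directions agree at each vertex. These two properties force the second differences to equal one constant $\phi$. The parameters induced on the slice are then linear, with opposite steps.
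\end{remark}

\subsection{Necessity of the parameter constraint}\label{sec:necessity}
We now keep \eqref{lattice} and \eqref{ridge}, but let $\alpha_n$ and $\beta_m$ be arbitrary sequences. Put $\kappa_{2n}=-\beta_n$ and $\kappa_{2n+1}=\alpha_n$. Along the path, the reduced equation is
\begin{equation}\label{free}
R(u_N;u_{N-1},u_{N+1};-\kappa_{N-1},\kappa_N)=0 .
\end{equation}
We call the parameters \emph{non-degenerate} if, for all $N\ge0$,
\begin{equation}\label{nondeg}
\kappa_N\notin\tfrac12\Lambda,\qquad\kappa_N+\kappa_{N+1}\notin\tfrac12\Lambda,\qquad\kappa_N+\kappa_{N+2}\notin\Lambda .
\end{equation}
We call an integer $N\ge2$ a \emph{defect} if $\kappa_{N+1}-\kappa_{N-1}\not\equiv\kappa_N-\kappa_{N-2}$. There are no defects exactly when \eqref{linear} holds modulo $\Lambda$ for $n,m\ge0$. Let $d_N=\deg_fu_N+\deg_gu_N$. The algebraic entropy \cite{BV} is $\limsup_{N\to\infty} N^{-1}\log d_N$.

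\begin{thm}\label{thm:entropy}
For all non-degenerate parameter sequences the following hold.
\begin{enumerate}
\item[(i)] We have $d_N\ge N^2-N+1$ for $N\geq0$. Equality holds for all $N$ if and only if there are no defects.
\item[(ii)] If there are finitely many defects, then $d_N=O(N^2)$. Otherwise $\limsup d_N/N^3>0$.
\item[(iii)] The entropy is zero if and only if the defects have density zero.
\end{enumerate}
\end{thm}
Appendix \ref{app} contains the proof.

\begin{remark}
The first two conditions in \eqref{nondeg} say that the coefficients of the quads along the path are finite and non-zero. The third cannot be dropped. For generic $a,b$, the periodic sequence $\kappa=(a,b,-a,-b,\dots)$ has a defect at every step. It describes a walk around one square in Proposition \ref{prop:plane}, so $u_N$ has period four.
\end{remark}

\subsection{The symmetric reduction}
The second reduction in \cite[\S4.3]{AHJN} imposes on \eqref{lattice} the conditions
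\begin{equation}\label{second}
v_{n-1,n+1}=v_{n,n}=v_{n+1,n-1},\qquad\alpha_n=\alpha_0+n\alpha',\qquad\beta_m=\beta_0+m\beta' .
\end{equation}
The new equation of that paper is the resulting relation between three consecutive values of $U_n=v_{n,n}$. In this subsection we put
\[
(a,b,\phi)=(\alpha_0-\beta_0,\ -\beta',\ \alpha'-\beta'),\qquad f=v_{0,0},\qquad g=v_{1,1}.
\]
We assume \eqref{generic} and $\alpha_n,\beta_m\notin\frac12\Lambda$. The third initial value is $t=v_{1,0}$.

\begin{thm}\label{thm:second}
We have $U_n=w_{n,0,0}$ for all $n$. Thus the equation for $U_n$ has initial value space $X$, and its time step is the translation $s_2s_1s_0s_1$. The degrees of $U_n$ in $(f,g)$ are $((n-1)^2,n^2)$. For $n\ge0$, those of $v_{n+1,n}$ are
\[
\Big(\frac{(n-1)n(2n-1)}3,\ \frac{n(n+1)(2n+1)}3\Big).
\]
\end{thm}
\begin{proof}
Put $a_n=a+n\phi=\alpha_n-\beta_n$, and write $\psi_A(x)$ for $\psi_A(U_n,x)$. Combining the three-leg forms of the four quads at $(n,n)$ cancels the legs along edges and leaves the Toda-type equation used in \cite{AHJN}. Since $\alpha_n-\beta_{n-1}=a_n-b$ and $\alpha_{n-1}-\beta_n=a_{n-1}+b$, under \eqref{second} it reads
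\begin{equation}\label{toda}
\psi_{a_n}(U_{n+1})\,\psi_{a_{n-1}}(U_{n-1})=\psi_{a_n-b}(U_n)\,\psi_{a_{n-1}+b}(U_n).
\end{equation}

The polynomial $R$ is symmetric in $x$ and $y$. So by \eqref{threeleg}, the equation $R(w;x,y;A,b)=0$ is equivalent to
\[
\psi_b(w,y)=\psi_A(w,x)\,\psi_{b-A}(w,w).
\]
Take $w=w_{n,0,0}$ and $y=w_{n,1,0}$. By \eqref{plane}, this holds for $(x,A)=(w_{n+1,0,0},a_n)$ and for $(x,A)=(w_{n-1,0,0},-a_{n-1})$. Equating the two right sides shows that $w_{n,0,0}$ satisfies \eqref{toda}. That equation determines each of $U_{n\pm1}$ from the other and $U_n$, so the two sequences agree. Proposition \ref{prop:plane} and Theorem \ref{thm:classes} now give the statements about $U_n$.

The quad at $(n,n-1)$ reads $R(U_n;v_{n,n-1},v_{n+1,n};\beta_{n-1},\alpha_n)=0$. So $v_{n+1,n}$ is the image of $t$ under a product $M_n\cdots M_1$ of $2\times2$ matrices, where the entries of $M_i$ are sections of $2H_{i,0}$. By Lemma \ref{lem:sing}, $M_i$ is nowhere zero. Its determinant vanishes on the fibres $U_i=c(\zeta)$ with $2\zeta\equiv a_i-b$. These fibres meet $\delta$ at the points
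\[
2\xi\equiv-2\theta_{(i,0,0)}\pm(a_i-b),
\]
and by \eqref{generic} these sets are disjoint for different $i$.

The eight points blown up by $(U_i,U_{i+1})$ have distinct $U_i$-coordinates, again by \eqref{generic}. So every component of a fibre of $U_i$ is a whole fibre or a $(-1)$-curve, and it meets $\delta$. Hence no curve of $X$ lies in the zero sets of two of the determinants. It follows that $M_n\cdots M_1$ does not vanish along any curve. For general $t$, the level curves of $v_{n+1,n}$ therefore have class $2\sum_{i=1}^nH_{i,0}$, which gives the degrees.
\end{proof}

This proves, along the diagonal, the quadratic and cubic growth observed in \cite{AHJN}.

\section{Conclusion and Discussion}
Both equations of \cite{AHJN} belong to one solution of Q4 on the corners of $\Z^3$. In a layer next to the mirror, the RCG equation follows a staircase and the second equation follows a straight line. The Euclidean symmetries of this layer form $W(C_2^{(1)})$, and they account for all Cremona symmetries of the family. The other layers contain the remaining variables of the first reduction. Their classes are determined by the values $c(\xi+\theta_P)$ on the anti-canonical curve, which extend the trivial solution found in \cite{AHJN}.

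Two matters are not settled here. We have not computed the degrees of the symmetric reduction away from the diagonal. We have also not described how the degrees in Theorem \ref{thm:lattice} change when \eqref{generic} fails.

\appendix
\section{Proof of Theorem \ref{thm:entropy}}\label{app}
We relate degrees to multiplicities at singularities, in the spirit of Halburd's method \cite{Halburd}. Late confinement \cite{MWGR} may occur at any step, so we bound its effect without listing the singularity patterns.

Choose $\vartheta_N$ with $\vartheta_{N+1}-\vartheta_N=\kappa_N$. For $N\ge1$, let $Z_N$ be $\PP\times\PP$ with coordinates $(u_{N-1},u_N)$, and let $Y_N$ be the surface \eqref{free}. Each of these contains the curve $u_M=c(\xi+\vartheta_M)$. By Lemma \ref{lem:blow}, the maps $Y_N\to Z_N$ and $Y_N\to Z_{N+1}$ blow up the orbits
\[
I_N:\ 2(\xi+\vartheta_N)\equiv\kappa_{N-1}+\kappa_N,\qquad
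O_N:\ 2(\xi+\vartheta_N)\equiv-\kappa_{N-1}-\kappa_N,
\]
respectively. The last condition in \eqref{nondeg} gives $I_N\ne O_{N-1}$ for $N\ge2$. Also, $I_{N+1}=O_{N-1}$ if and only if $N$ is not a defect.

For $N\ge2$, let $X_N$ be the blow-up of $Z_N$ at $I_N\cup O_{N-1}$. Then $X_N$ is the blow-up of $Y_N$ at $O_{N-1}$, and $X_{N+1}$ is the blow-up of $Y_N$ at $I_{N+1}$.

Take the system of $(1,1)$-curves on $Z_1$, and consider its strict transforms on all these surfaces. The degree of $u_N$ on a general member $\mathcal C$ is $d_N$. The system is $V$-invariant, so it has a common multiplicity $\mu_N$ at the points of $I_N\subset Z_N$, and a common multiplicity $\nu_N$ at the points of $O_N\subset Z_{N+1}$. By \eqref{step},
\begin{equation}\label{mult}
4\mu_N=2d_N+d_{N-1}-d_{N+1},\qquad4\nu_N=2d_N+d_{N+1}-d_{N-1}.
\end{equation}
We have $d_0=d_1=1$ and $\mu_1=0$, so $d_2=3$.

Let $r_N\ge0$ be the sum of the multiplicities of all base points of the system on $X_N$, including infinitely near ones. The anti-canonical degree of $\mathcal C$ minus this sum is unchanged by blowing up a point, and it equals $4$ on $Z_1$. Hence
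\[
2d_{N-1}+2d_N-4\nu_{N-1}-4\mu_N-r_N=4 .
\]
With \eqref{mult}, this becomes
\begin{equation}\label{rec}
d_{N+1}-d_N-d_{N-1}+d_{N-2}=4+r_N\qquad(N\ge2).
\end{equation}
It follows that $d_{N+1}-d_N\ge2N$, and that $d_{N+1}-d_{N-1}$ increases with $N$. Also $r_2=0$, because $X_2\to Z_1$ is a morphism.

Counting the base points on $Y_N$ in two ways gives
\[
r_N+4\nu_{N-1}=r_{N+1}+4\mu_{N+1}.
\]
If $N$ is not a defect, then $\mu_{N+1}=\nu_{N-1}$, and so $r_{N+1}=r_N$. If $N$ is a defect, then the points $O_{N-1}$ remain on $X_{N+1}$, and so $4\nu_{N-1}\le r_{N+1}\le r_N+4\nu_{N-1}$. By \eqref{mult} and monotonicity, at a defect
\begin{equation}\label{defect}
2d_{N-1}\le r_{N+1}\le r_N+3d_N .
\end{equation}

Summing $d_{N+1}-d_N\ge2N$ gives the bound in (i). Equality for all $N$ means that every $r_N$ vanishes, which happens exactly when there are no defects. This proves (i).

If there are finitely many defects, then $r_N$ is eventually constant, and \eqref{rec} gives $d_N=O(N^2)$. If $N$ is a defect, then \eqref{rec} and \eqref{defect} give $d_{M+1}-d_{M-1}\ge2d_{N-1}$ for all $M>N$. Hence
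\[
d_{3N}\ge2Nd_{N-1}\ge2N(N-1)(N-2).
\]
This proves (ii).

For (iii), let $F$ be the number of defects less than $M$. At a defect $N$, \eqref{rec} and \eqref{defect} give $d_{N+2}\ge3d_{N-1}$. At least $F/3$ of the defects lie in one residue class modulo $3$, so $d_{M+1}\ge3^{F/3}$. Positive upper density therefore implies positive entropy.

For the converse, put $\mathbf x_N=(d_{N-2},d_{N-1},d_N,4+r_N)$. If $N$ is not a defect, then $\mathbf x_{N+1}=T\mathbf x_N$ for a fixed matrix $T$ with characteristic polynomial $(\lambda-1)^3(\lambda+1)$. Thus $\|T^h\|=O((h+1)^2)$. At a defect, \eqref{defect} shows that the norm of $\mathbf x_N$ grows by a bounded factor. The defects cut the remaining steps from $2$ to $M-1$ into $F+1$ runs, of lengths $h_s\ge0$ with $\sum_s(h_s+1)\le M$. For an absolute constant $C_0$, the inequality of arithmetic and geometric means gives
\[
d_M\le\prod_sC_0^2(h_s+1)^2\le\Big(\frac{C_0M}{F+1}\Big)^{2(F+1)} .
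\]
If $F/M\to0$, then $M^{-1}\log d_M\to0$. This proves (iii).\qed

\end{document}
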